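\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\by}{\boldsymbol y}
\newcommand{\oneb}{\boldsymbol 1}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Barely Random Metrical Task Systems\\ by Counting Tickets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosson and Massouli\'e proved that, in a metrical task system with $n$ states, a team of $k\geq n^2/\epsilon$ deterministic agents matches the competitive ratio of any randomized algorithm up to a factor $1+\epsilon$. We give a short counting proof of this theorem. The expected number of moves from $u$ to $v$ is multiplied by $k+n^2$ and rounded down, and that many one-way tickets from $u$ to $v$ are issued. Each state also gets $n$ tickets back to the starting point. The agents use every ticket they find. The proof needs no optimal transport, no potential function and no integrality theorem. As a separate application of tickets, we show that $k=\Ocal(n/\epsilon^2)$ agents also suffice, which answers a question of the same authors.
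\end{abstract}

\section{Introduction}

Randomization lowers the worst-case competitive ratio of metrical task systems on $n$ points from $2n-1$ \cite{BLS} to $\Theta(\log^2 n)$ \cite{BCLL,BCR}. Cosson and Massouli\'e \cite{CM} showed that very little randomness is responsible for this gap: about $2\log n$ bits, drawn before the first request, are enough. In this paper, we show that their theorem follows from counting the arrivals and departures at each point. We first recall the setting.

\textit{Metrical task systems.} Let $(X,d)$ be a metric space with $n$ points. At each time $t\geq 1$, an online algorithm receives a cost vector $\bc(t)\in\Rbb_+^X$ and picks a state $\rho(t)\in X$, as a function of $\bc(1),\dots,\bc(t)$ and of a random seed. It pays the movement cost $d(\rho(t-1),\rho(t))$ and the service cost $c_{\rho(t)}(t)$. It is $\alpha$-competitive if there is a constant $\beta$ such that its expected total cost on every input is at most $\alpha\,\OPT+\beta$, where $\OPT$ is the cost of the best trajectory in hindsight.

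\textit{Barely random and collective algorithms.} An algorithm is $k$-\textit{barely random} if its seed is uniform on $\{1,\dots,k\}$. Such an algorithm is a list of $k$ deterministic online algorithms, called \textit{agents}, and its expected cost is their average cost. The agents may coordinate, since each of them can simulate the whole team.

\subsection{Main contributions}

Our main contribution is a new proof of the following result, which is Theorem 1.1 of \cite{CM}.

\begin{theorem}[Section \ref{sec:main}]\label{th:main}
Let $\epsilon>0$ and let $k\geq n^2/\epsilon$ be an integer. Every $n$-point metric space that admits an $\alpha$-competitive randomized algorithm for metrical task systems also admits a $(1+\epsilon)\alpha$-competitive $k$-barely random algorithm.
\end{theorem}

The proof has two steps. Section \ref{sec:tickets} observes that agents who use tickets greedily can only stop at a point whose outgoing tickets are all spent. Section \ref{sec:main} gives a closed formula for the number of tickets and checks two inequalities. Neither step relies on an outside result.

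Cosson and Massouli\'e ask whether $k=\Ocal(n)$ agents can achieve an order-optimal ratio on general metric spaces \cite[Section 4.2]{CM}. A more careful choice of tickets shows that they can. This result plays no role in the proof of Theorem \ref{th:main}.

\begin{theorem}[Section \ref{sec:linear}]\label{th:linear}
For $0<\epsilon\leq 1$, the conclusion of Theorem \ref{th:main} also holds for every integer $k\geq 36n/\epsilon^2$.
\end{theorem}

Applied to the algorithm of \cite{BCLL}, this gives the ratio $\Ocal(\log^2 n)$ with $\lceil\log n\rceil+6$ random bits. At least $\log n-\Ocal(\log\log n)$ bits are necessary \cite{CM}.

\subsection{Related works}

Barely random algorithms go back to \cite{RWS}. The only earlier proof of Theorem \ref{th:main} that we know of is the original one \cite{CM}. It replaces the randomized algorithm by its marginal distributions, and tracks them with distributions whose values are multiples of $1/k$. Each update minimizes a sum of two optimal transport costs under a specific tie-breaking rule. A potential function bounds the movement cost. The service cost is bounded by contradiction, using a strict optimality lemma and a lemma on splitting optimal couplings. Finally, the Birkhoff--von Neumann theorem turns the discrete distributions into agents. Coester and Cosson \cite{CC} use the same kind of minimization for the $k$-server problem on trees.

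Our proof has none of these steps, but it keeps two ideas from \cite{CM}. The service cost is controlled by showing that the share of agents at each point is at most $1+\epsilon$ times the probability of that point. This is made possible by a slack of $n$ agents per point, which appears in \cite{CM} as a uniform shift inside the potential, and here as a stock of return tickets.

Rounding cumulative flows is a known technique. It underlies rotor walks \cite{HP} and quasirandom load balancing \cite{FGS}. Closest to our construction, Akbari, Berenbrink and Sauerwald \cite{ABS} imitate a continuous load balancing process by rounding its cumulative flow on each edge, creating dummy tokens when a node runs short. In online algorithms, \cite[Section 1.3]{CC} interprets a paging discretization of \cite{ACER} as speeding up a fractional algorithm and rounding down its cumulative movements. It also points out an obstacle beyond star metrics: the rounded flow may have to leave a node that has received nothing. For metrical task systems, we avoid this obstacle by treating the rounded flow as a permission to move. A ticket that finds no agent waits for one.

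\subsection{Notations, definitions, and preliminaries}

We write $\Delta$ for the diameter of $X$, $\be_u\in\Rbb^X$ for the indicator vector of a point $u$, and $\oneb$ for the all-ones vector. Floors and inequalities apply entrywise, and logarithms are binary. Our algorithms start at a fixed point $o\in X$. This loses no generality, since imposing $\rho(0)=o$ only affects the first move and adds at most $\Delta$ to $\beta$.

The \textit{net inflow} $\partial M\in\Rbb^X$ and the \textit{length} $\ell(M)$ of a matrix $M\in\Rbb^{X\times X}$ are
\[
(\partial M)_u=\sum_{v\in X}M(v,u)-\sum_{v\in X}M(u,v),
\qquad
\ell(M)=\sum_{u,v\in X}M(u,v)\,d(u,v).
\]
Throughout, $\Acal$ is the given randomized algorithm and $\rho(\cdot)$ is its trajectory. We set
\[
y_u(t)=\Pbb(\rho(t)=u),
\qquad
F_t(u,v)=\sum_{s=1}^t\Pbb\big(\rho(s-1)=u,\ \rho(s)=v\big).
\]
These probabilities are over the seed of $\Acal$, so they are deterministic functions of $\bc(1),\dots,\bc(t)$. The expected movement cost of $\Acal$ up to time $t$ is $\ell(F_t)$, and
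\begin{equation}\label{eq:flow}
\partial F_t=\sum_{s=1}^t\big(\by(s)-\by(s-1)\big)=\by(t)-\be_o .
\end{equation}

\paragraph{Paper outline} Sections \ref{sec:tickets} and \ref{sec:main} prove Theorem \ref{th:main}. Section \ref{sec:other} proves Theorem \ref{th:linear} and states some open questions.

\section{Ticket strategies for metrical task systems}\label{sec:tickets}

\textit{Ticket strategy.} A ticket $(u,v)$ lets one agent go from $u$ to $v$, once, and never expires. We allow $u=v$. A ticket strategy is a sequence $T_1\leq T_2\leq\cdots$ of matrices with nonnegative integer entries, where $T_t$ depends only on $\bc(1),\dots,\bc(t)$. The entry $T_t(u,v)$ is the total number of tickets $(u,v)$ issued up to time $t$. The $k$ agents start at $o$ and follow Algorithm \ref{alg:main}, taking the available tickets in any fixed order.

\medskip
\begin{algorithm}[H]
\caption{Moves of the team at time $t$}\label{alg:main}
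Issue new tickets, so that $T_t$ counts all tickets issued so far\;
\While{some agent is at a point $u$ and some ticket $(u,v)$ is unused}{
 the agent uses this ticket and goes to $v$\;
}
Each agent serves $\bc(t)$ where it stands\;
\end{algorithm}
\medskip

The loop ends because each iteration spends one of finitely many tickets. The procedure is deterministic and online, so it defines a $k$-barely random algorithm. Let $N_u(t)$ be the number of agents that serve $\bc(t)$ at $u$.

\begin{proposition}\label{prop:tickets}
The movement costs of the $k$ agents up to time $t$ sum to at most $\ell(T_t)$. Moreover, at every point $u$, either $N_u(t)=0$ or $N_u(t)\leq (k\be_o+\partial T_t)_u$.
\end{proposition}

\begin{proof}
By the triangle inequality, the movement cost of an agent in one time step is at most the total length of the tickets it uses in that step. Each ticket is used at most once, which gives the first claim.

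The number $N_u(t)$ equals the initial number $(k\be_o)_u$ of agents at $u$, plus the arrivals, minus the departures. There have been at most $\sum_v T_t(v,u)$ arrivals. If an agent stands at $u$ when the loop ends, then every ticket out of $u$ has been used, so there have been exactly $\sum_v T_t(u,v)$ departures.
\end{proof}

\section{Rounding method for ticket strategies}\label{sec:main}

We issue tickets as if the team had $n^2$ more members than it does, and round down. We also give each point $n$ return tickets to $o$, to make up for the outgoing tickets that it loses to rounding.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K=k+n^2\leq(1+\epsilon)k$. We run Algorithm \ref{alg:main} with
\begin{equation}\label{eq:tickets}
T_t=\lfloor K F_t\rfloor+R,
\qquad\text{where }
R(u,v)=\begin{cases}n&\text{if }v=o,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is a ticket strategy because $F_t$ is nonnegative, nondecreasing in $t$, and known at time $t$.

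\textit{Movement costs.} We have $\ell(T_t)\leq K\ell(F_t)+n^2\Delta$. By Proposition \ref{prop:tickets}, the average movement cost of the agents up to time $t$ is at most $(1+\epsilon)\ell(F_t)+\epsilon\Delta$.

\textit{Service costs.} Rounding down does not increase the inflow of a point, and it decreases the outflow, a sum of $n$ entries, by at most $n$. Thus $\partial\lfloor KF_t\rfloor\leq K\partial F_t+n\oneb$. Also, $\partial R=n^2\be_o-n\oneb$. With \eqref{eq:flow}, this gives
\[
k\be_o+\partial T_t\;\leq\; k\be_o+K\big(\by(t)-\be_o\big)+n\oneb+n^2\be_o-n\oneb\;=\;K\by(t).
\]
By Proposition \ref{prop:tickets}, $N_u(t)/k\leq(1+\epsilon)y_u(t)$ for all $u$ and $t$. Multiplying by $c_u(t)\geq0$ and summing shows that the average service cost of the agents is at most $1+\epsilon$ times the expected service cost of $\Acal$.

Up to any time, the team therefore pays on average at most $1+\epsilon$ times the expected cost of $\Acal$, plus $\epsilon\Delta$. It is thus $(1+\epsilon)\alpha$-competitive.
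\end{proof}

\begin{remark}[Asymmetric switching costs]
The construction never looks at $d$, and its analysis does not use symmetry. Theorem \ref{th:main} thus holds for any nonnegative switching costs that vanish on the diagonal and satisfy the triangle inequality.
\end{remark}

\section{Discussion, smaller teams and open directions}\label{sec:other}

\subsection{Teams of linear size}\label{sec:linear}

The term $n^2$ above has a simple origin: each pair $(u,v)$ keeps its own rounding error. We now store all the errors on only $3n$ pairs. To choose these pairs, we use volumetric spanners, introduced by Hazan and Karnin \cite{HK}, in the following form due to Bhaskara, Mahabadi and Vakilian.

\begin{theorem}[{\cite[Section 3]{BMV}}]\label{th:spanner}
Every finite set $W\subset\Rbb^n$ has a subset $W'$ of size at most $3n$ such that every vector of $W$ can be written as $\sum_{w\in W'}a_w w$ with $\sum_{w\in W'}a_w^2\leq 1$.
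\end{theorem}

Step 1 below is the standard method of conditional expectations for balancing vectors (see \cite{AS}). Step 2 is a one-dimensional form of the hysteresis used in \cite{CM,CC}.

\begin{proof}[Proof of Theorem \ref{th:linear}]
For a matrix $M$, let $Q(M)=\sum_{p,q}M(p,q)^2d(p,q)$. Apply Theorem \ref{th:spanner} to the vectors $w_{uv}=(\be_v-\be_u)/\sqrt{d(u,v)}$, for $u\neq v$. We get a set $E$ of at most $3n$ ordered pairs such that each $w_{uv}$ is a combination $\sum_{(p,q)\in E}a_{pq}w_{pq}$ with $\sum a_{pq}^2\leq1$. Set $\varphi_{uv}(p,q)=a_{pq}\sqrt{d(u,v)/d(p,q)}$ on $E$, and zero elsewhere. The matrix $\varphi_{uv}$ satisfies
\begin{equation}\label{eq:phi}
\partial\varphi_{uv}=\be_v-\be_u,\qquad Q(\varphi_{uv})\leq d(u,v).
\end{equation}

Let $h=\lceil 2/\epsilon\rceil$, $\lambda=2h-1$ and $K=k+2h|E|$. Since $\epsilon\leq1$, we have $h\leq3/\epsilon\leq\lambda$, and hence $K\leq k+18n/\epsilon\leq(1+\epsilon/2)k$. Let $g_u$ be the number of pairs of $E$ that have $u$ as an endpoint. At the start, we issue $hg_u$ return tickets $(u,o)$ for each $u$. Their matrix $R$ satisfies
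\[
\partial R=(K-k)\be_o-h\bg,\qquad \ell(R)\leq(K-k)\Delta.
\]
We maintain a real matrix $B$ supported on $E$, initially zero, and issue further tickets at time $t$ as follows.
\begin{enumerate}
\item For each pair $(u,v)$ with $u\neq v$ in turn, let $f=K(F_t-F_{t-1})(u,v)$. Choose $j\in\{\lfloor f\rfloor,\lceil f\rceil\}$ minimizing
\[
j\,d(u,v)+Q\big(B+(f-j)\varphi_{uv}\big)/\lambda .
\]
Issue $j$ tickets $(u,v)$ and add $(f-j)\varphi_{uv}$ to $B$.
\item While some entry $B(p,q)$ exceeds $h$, subtract $1$ from it and issue a ticket $(p,q)$. While some entry $B(p,q)$ is below $-h$, add $1$ to it and issue a ticket $(q,p)$.
\end{enumerate}
Let $S$ count all tickets issued so far by these two steps, and let $T_t$ be the value of $R+S$ once they are complete at time $t$. We run Algorithm \ref{alg:main} with this ticket strategy.

\textit{Movement costs.} Consider $\Psi=\ell(S)+Q(B)/\lambda$, which is initially zero. An iteration of Step 2 lowers some $|B(p,q)|$ from $b>h$ to $b-1$. It adds $d(p,q)$ to $\ell(S)$ and removes $(2b-1)d(p,q)\geq\lambda d(p,q)$ from $Q(B)$, so it does not increase $\Psi$.

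In Step 1, suppose that $j$ were drawn from $\{\lfloor f\rfloor,\lceil f\rceil\}$ with mean $f$. Its variance would be at most $f-\lfloor f\rfloor\leq f$. Expanding the square and using \eqref{eq:phi},
\[
\Ebb\,Q\big(B+(f-j)\varphi_{uv}\big)=Q(B)+\mathrm{Var}(j)\,Q(\varphi_{uv})\leq Q(B)+f\,d(u,v).
\]
So $\Psi$ would increase by at most $(1+1/\lambda)f\,d(u,v)$ in expectation, and the minimizing choice of $j$ does at least as well. Summing over pairs and times gives $\ell(S)\leq\Psi\leq(1+\epsilon/3)K\ell(F_t)$. By Proposition \ref{prop:tickets}, the average movement cost of the agents up to time $t$ is at most
\[
\ell(T_t)/k\leq(1+\epsilon/3)(1+\epsilon/2)\,\ell(F_t)+\epsilon\Delta/2\leq(1+\epsilon)\,\ell(F_t)+\epsilon\Delta .
\]

\textit{Service costs.} By \eqref{eq:phi}, an iteration of Step 1 adds $f(\be_v-\be_u)$ to $\partial(S+B)$, and Step 2 leaves this vector unchanged. Hence $\partial(S+B)=K\partial F_t$ at the end of time $t$. All entries of $B$ then lie in $[-h,h]$, so $-\partial B\leq h\bg$. With \eqref{eq:flow}, this gives
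\[
k\be_o+\partial T_t\;\leq\;k\be_o+K\big(\by(t)-\be_o\big)+h\bg+(K-k)\be_o-h\bg\;=\;K\by(t).
\]
By Proposition \ref{prop:tickets}, $N_u(t)/k\leq(1+\epsilon)y_u(t)$ for all $u$ and $t$, and we conclude as in Section \ref{sec:main}.
\end{proof}

\subsection{Conclusion and open directions for collective algorithms}

For $\epsilon\leq 1$, the two theorems show that $\Ocal(\min\{n^2/\epsilon,\,n/\epsilon^2\})$ agents suffice to lose only a factor $1+\epsilon$. We do not know whether $\Ocal(n/\epsilon)$ agents suffice on every metric space.

Another direction, raised in \cite{CM}, is to restrict communication. In Algorithm \ref{alg:main}, an agent only reads and updates the ticket counts at its own location, and the order in which agents act does not affect the bounds. The tickets in \eqref{eq:tickets}, however, come from a simulation of $\Acal$ that sees the whole cost vector. It would be interesting to find competitive ticket strategies that can be computed from local information.

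\end{document}
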